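\documentclass[11pt]{article}

\usepackage{amssymb, amsfonts, amsmath, amsthm, mathrsfs}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Rem}[Theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hsp}{\mathcal{H}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\msN}{\mathscr{N}}
\newcommand{\msI}{\mathscr{I}}
\newcommand{\msD}{\mathscr{D}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vNtimes}{\bar{\otimes}}

\title{A short proof of duality for $I$-factorial quantum torsors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent De Commer proved that when a quantum torsor for a locally compact quantum group is a type $I$-factor, its adjoint coaction makes it a quantum torsor for the dual quantum group, and that repeating the construction returns the original coaction. We give a short proof of this theorem in full generality. Both assertions are read off from one formula: the Galois unitary of the adjoint coaction is the original Galois unitary followed by a flip of two tensor factors. The formula is derived from the definition of the dual Haar weight by the Hahn--Banach theorem.
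\end{abstract}

\section*{Introduction}

\emph{Galois objects}, or \emph{quantum torsors}, were introduced for locally compact quantum groups \cite{KV00,KV03} by De Commer in \cite{DeC11}. A Galois object $(N,\alpha)$ for $(M,\Delta)$ comes with a \emph{Galois unitary} $\Ww$, which implements both $\alpha$ and an \emph{adjoint coaction} of the dual $(\hat{M},\hat{\Delta})$,
\[\alpha(x) = \Ww^*(1\otimes x)\Ww,\qquad \Ad_{\alpha}(x) = \Ww^*(x\otimes 1)\Ww.\]
The main theorem of \cite{DeC16}, published in \cite{DeC18}, says that if $N$ is a type $I$-factor, then $(N,\Ad_{\alpha})$ is again a Galois object and $\Ad_{\Ad_{\alpha}} = \alpha$. For finite-dimensional Hopf algebras this duality is explained in \cite[Section 5]{AEGN02}, where it is traced to work of Ulbrich and of Doi and Takeuchi. The analytic version was applied in \cite{BGNT21} to classify such Galois objects for second countable locally compact groups.

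The proof in \cite{DeC16} has two parts. In the first, the correspondence between projective corepresentations and Galois objects from \cite{DeC11} gives a Galois object structure on the relative commutant of $N$ in $N\rtimes M$. This is moved to $N$ by modular conjugations, and identified with $\Ad_{\alpha}$ by means of a measured quantum groupoid. In the second, the new Galois unitary is computed from the dual weight on $N\rtimes M$ and a comparison of two standard forms of $B(L^2(N))$, and involutivity is deduced from the outcome. In \cite{DeC18} the identification with $\Ad_{\alpha}$ is made through commutation relations instead of the groupoid. The correspondence with projective corepresentations is still the starting point there, and involutivity is still a separate step.

Our proof starts from the observation that for $N = B(\Hsp)$ the Galois unitary is an operator
\[\Ww: \Hsp\otimes L^2(M)\rightarrow \Hsp\otimes \Hsp\otimes \overline{\Hsp}.\]
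The first copy of $\Hsp$ on the right gives rise to $\Ad_{\alpha}$, and the second to $\alpha$. We show that duality exchanges them: in a suitable GNS-construction, the Galois map of $\Ad_{\alpha}$ is
\[\Ww_{\Ad} = \Sigma_{12}\Ww.\]
Its unitarity and the equality $\Ad_{\Ad_{\alpha}} = \alpha$ then follow together. No crossed product, modular conjugation, antipode or quantum groupoid appears in the argument, and no result of \cite{DeC16,DeC18} is used. Besides basic facts on weights and on Pontryagin duality, we quote only the identities for $\Ww$ which underlie the definition of $\Ad_{\alpha}$, and two facts from \cite{Vae01} which hold for every coaction.

Two ingredients have earlier counterparts. Testing integrability on rank one operators is familiar from the Duflo--Moore orthogonality relations \cite{DM76}, see \cite[Section 2.1]{BGNT21}. Proposition \ref{PropPlanch} is in substance a corner of the formula for the dual weight on the measured quantum groupoid attached to a Galois object, cf.~\cite{Les07,DeC11,Eno12}. Our contribution is a direct proof of that proposition, and the derivation of the duality theorem from it through the flip formula.

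The paper is organized as follows. The \emph{first section} fixes our conventions on weights and quantum groups, and the \emph{second section} those on Galois objects and their adjoint coactions. In the \emph{third section} we evaluate the GNS-map of the dual Haar weight on products of slices of $\Ww$. The \emph{fourth section} contains the proof of the duality theorem, Theorem \ref{TheoMain}. In the \emph{fifth section} we check the flip formula on a finite example.

\emph{Notation}

Scalar products are linear in the second variable, and no separability is assumed. We regard $\xi\in \Hsp$ as an operator $\C\rightarrow \Hsp$, so that $\xi\eta^*$ is a rank one operator and $\omega_{\xi,\eta}(x) = \langle \xi,x\eta\rangle = \xi^*x\eta$. We write $\Sigma$ for the flip of Hilbert spaces and $\vNtimes$ for the von Neumann algebraic tensor product, and we use leg numbering. For a functional $\omega$ we put $\overline{\omega}(x) = \overline{\omega(x^*)}$, and for a weight $\theta$ we put $\msN_{\theta} = \{x\mid \theta(x^*x)<\infty\}$. Normal, semi-finite and faithful is abbreviated to nsf.

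\section{Weights and quantum group von Neumann algebras}

Let $\theta$ be an nsf weight on a von Neumann algebra $A$. Its GNS-map $\Lambda_{\theta}:\msN_{\theta}\rightarrow L^2(A)$ is closed for the $\sigma$-strong$^*$ topology on $A$ and the norm topology on $L^2(A)$, see \cite[Chapter VII]{Tak03}. We write $\msI_{\theta}$ for the space of $\omega\in A_*$ which admit a vector $v_{\omega}\in L^2(A)$, necessarily unique, with
\[\omega(y^*) = \langle \Lambda_{\theta}(y),v_{\omega}\rangle,\qquad y\in \msN_{\theta}.\]

\begin{Lem}\label{LemBipolar} Let $y\in A$ and $u\in L^2(A)$ satisfy $\omega(y^*) = \langle u,v_{\omega}\rangle$ for all $\omega\in \msI_{\theta}$. Then $y\in \msN_{\theta}$ and $\Lambda_{\theta}(y) = u$.
\end{Lem}

\begin{proof} For the above topologies, the continuous anti-linear functionals on $A\oplus L^2(A)$ are the maps $(x,w)\mapsto \omega(x^*) - \langle w,v\rangle$ with $\omega\in A_*$ and $v\in L^2(A)$. Such a functional vanishes on the graph of $\Lambda_{\theta}$ exactly when $\omega\in \msI_{\theta}$ and $v = v_{\omega}$, and then it vanishes at $(y,u)$. As the graph is a closed subspace, it contains $(y,u)$ by the Hahn--Banach theorem.
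\end{proof}

Throughout, $(M,\Delta)$ is a \emph{quantum group von Neumann algebra}, that is, a locally compact quantum group in the sense of \cite{KV03}. We fix a left invariant nsf weight $\varphi$ with GNS-map $\Lambda$. The multiplicative unitary $W\in M\vNtimes B(L^2(M))$ is given by
\[(\omega\otimes \id)(W^*)\Lambda(x) = \Lambda((\omega\otimes \id)\Delta(x)),\qquad \omega\in M_*,\ x\in \msN_{\varphi}.\]
The operators $\lambda(\mu) = (\mu\otimes \id)(W)$, for $\mu\in M_*$, generate the \emph{dual} $\hat{M}$, whose comultiplication is $\hat{\Delta}(x) = \Sigma W(x\otimes 1)W^*\Sigma$. By construction, the left invariant weight $\hat{\varphi}$ of $\hat{M}$ has a GNS-map $\hat{\Lambda}:\msN_{\hat{\varphi}}\rightarrow L^2(M)$, with $\hat{M}$ in its given representation, such that
\begin{equation}\label{EqDualWeight} \lambda(\mu)\in \msN_{\hat{\varphi}},\qquad \hat{\Lambda}(\lambda(\mu)) = v_{\mu},\qquad \mu\in \msI_{\varphi}.\end{equation}
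With $L^2(\hat{M}) = L^2(M)$ in this way, the dual of $(\hat{M},\hat{\Delta})$ equals $(M,\Delta)$. For all this see \cite{KV00,KV03}.

\section{Galois objects and their adjoint coactions}

A (right) \emph{coaction} of $(M,\Delta)$ on a von Neumann algebra $N\subseteq B(\Hsp)$ is an injective normal unital $*$-homomorphism $\alpha: N\rightarrow N\vNtimes M$ with $(\alpha\otimes \id)\alpha = (\id\otimes \Delta)\alpha$. It is \emph{ergodic} if $N^{\alpha} = \{x\in N\mid \alpha(x) = x\otimes 1\}$ consists of the scalars.

We need two general facts, which are stated in \cite[Proposition 1.3 and Theorem 2.6.1]{Vae01} in their left handed form. First, $(\id\otimes \varphi)\alpha$ is a normal faithful operator valued weight from $N$ to $N^{\alpha}$. One calls $\alpha$ \emph{integrable} if it is semi-finite. Second,
\begin{equation}\label{EqGenerate} \big(\alpha(N)\cup (1\otimes B(L^2(M)))\big)'' = N\vNtimes B(L^2(M)).\end{equation}

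For ergodic $\alpha$, the first fact gives a normal faithful weight $\varphi_N$ on $N$ such that
\[\varphi_N(x) = \varphi((\omega\otimes \id)\alpha(x)),\qquad x\in N^+,\]
for every normal state $\omega$. If $\alpha$ is also integrable, then $\varphi_N$ is nsf, and we write $\Lambda_N:\msN_{\varphi_N}\rightarrow L^2(N)$ for its GNS-map. The \emph{Galois map} is then the coisometry $\Ww\in N\vNtimes B(L^2(M),L^2(N))$ defined by
\begin{equation}\label{EqGalMap} (\omega\otimes \id)(\Ww^*)\Lambda_N(y) = \Lambda((\omega\otimes \id)\alpha(y)),\qquad \omega\in N_*,\ y\in \msN_{\varphi_N}.\end{equation}
Its first leg is usually represented on $L^2(N)$. Since this leg lies in $N$, we may equally well represent it on $\Hsp$, and view $\Ww$ as an operator from $\Hsp\otimes L^2(M)$ to $\Hsp\otimes L^2(N)$.

\begin{Def}\cite{DeC11} A \emph{Galois object} for $(M,\Delta)$ is an ergodic, integrable coaction $(N,\alpha)$ whose Galois map is unitary.
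\end{Def}

The following form of Parseval's identity will be applied once to $\alpha$ and once to its adjoint coaction.

\begin{Lem}\label{LemParseval} Let $\alpha$ be an ergodic coaction on $N\subseteq B(\Hsp)$. Let $y\in N$ and $F:\Hsp\rightarrow \Hsp\otimes L^2(M)$ be such that, for all $\kappa,\xi\in \Hsp$,
\[(\omega_{\kappa,\xi}\otimes \id)\alpha(y)\in \msN_{\varphi},\qquad \Lambda((\omega_{\kappa,\xi}\otimes \id)\alpha(y)) = (\kappa^*\otimes 1)F\xi.\]
Then $y\in \msN_{\varphi_N}$. If $\alpha$ is integrable, then also $\Ww^*(\xi\otimes \Lambda_N(y)) = F\xi$ for all $\xi\in \Hsp$.
\end{Lem}

\begin{proof} Take a unit vector $\xi$ and an orthonormal basis $(e_i)$ of $\Hsp$, and put $y_i = (\omega_{e_i,\xi}\otimes \id)\alpha(y)$. Then $(\omega_{\xi,\xi}\otimes \id)\alpha(y^*y) = \sum_i y_i^*y_i$, so by normality of $\varphi$
\[\varphi_N(y^*y) = \sum_i\|\Lambda(y_i)\|^2 = \|F\xi\|^2<\infty.\]
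By \eqref{EqGalMap}, the two sides of the last assertion have the same image under every $\kappa^*\otimes 1$.
\end{proof}

From now on $(N,\alpha)$ is a Galois object. We recall three basic identities from \cite{DeC11}, where $\Sigma\Ww^*\Sigma$ is denoted by $\widetilde{G}$. With $\hat{\pi}'$ the canonical $*$-representation of $\hat{M}'$ on $L^2(N)$, of which only the existence matters here, one has
\begin{align}
\alpha(x) &= \Ww^*(1\otimes x)\Ww,\qquad x\in N,\label{EqImpl}\\
\Ww_{12}\Ww_{13}W_{23} &= \Ww_{23}\Ww_{12},\label{EqPent}\\
\Ww(1\otimes z) &= (1\otimes \hat{\pi}'(z))\Ww,\qquad z\in \hat{M}'.\label{EqInter}
\end{align}

\begin{Def}\cite{DeC16} The \emph{adjoint coaction} of $(N,\alpha)$ is the map
\[\Ad_{\alpha}(x) = \Ww^*(x\otimes 1)\Ww,\qquad x\in N.\]
\end{Def}

Another GNS-construction for $\varphi_N$ replaces $\Ww$ by $(1\otimes U)\Ww$ with $U$ unitary, and hence gives the same $\Ad_{\alpha}$. The first assertion of the next lemma is from \cite[Section 2]{DeC16}; we include its verification.

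\begin{Lem}\label{LemAd} The map $\Ad_{\alpha}$ is a coaction of $(\hat{M},\hat{\Delta})$ on $N$. It is ergodic if $N$ is a factor.
\end{Lem}

\begin{proof} The element $\Ad_{\alpha}(x)$ of $N\vNtimes B(L^2(M))$ commutes with $1\otimes \hat{M}'$ by \eqref{EqInter}, so it lies in $N\vNtimes \hat{M}$. Writing \eqref{EqPent} as $\Ww_{12}W_{23}^* = \Ww_{23}^*\Ww_{12}\Ww_{13}$, we find
\begin{align*}(\id\otimes \hat{\Delta})\Ad_{\alpha}(x) &= \Sigma_{23}W_{23}\Ww_{12}^*\,x_1\,\Ww_{12}W_{23}^*\Sigma_{23}\\ &= \Sigma_{23}\Ww_{13}^*\Ww_{12}^*\,x_1\,\Ww_{12}\Ww_{13}\Sigma_{23} = (\Ad_{\alpha}\otimes \id)\Ad_{\alpha}(x).\end{align*}
By \eqref{EqImpl}, the ranges of $\alpha$ and $\Ad_{\alpha}$ commute. So if $\Ad_{\alpha}(x) = x\otimes 1$, then $x\otimes 1$ commutes with the left hand side of \eqref{EqGenerate}, and $x$ is central in $N$.
\end{proof}

\section{Slices of the Galois unitary}

For $\omega\in N_*$ and $\mu\in M_*$ we put
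\[\lambda_N(\omega) = (\omega\otimes \id)(\Ww)\in B(L^2(M),L^2(N)),\qquad \omega*\mu = (\omega\otimes \mu)\alpha\in N_*.\]
By \eqref{EqImpl} and \eqref{EqPent} we have $(\alpha\otimes \id)(\Ww) = \Ww_{13}W_{23}$, and by \eqref{EqInter} we have $\lambda_N(\omega)z = \hat{\pi}'(z)\lambda_N(\omega)$ for $z\in \hat{M}'$. Hence, for all $\chi,\omega\in N_*$ and $\mu\in M_*$,
\begin{equation}\label{EqSlices} \lambda_N(\omega*\mu) = \lambda_N(\omega)\lambda(\mu),\qquad \lambda_N(\chi)^*\lambda_N(\omega)\in \hat{M}.\end{equation}
We show that \eqref{EqDualWeight} carries over from $\lambda$ to $\lambda_N$.

\begin{Prop}\label{PropPlanch} Let $\chi\in N_*$ and $T = \lambda_N(\chi)^*$. Then for all $\omega\in \msI_{\varphi_N}$
\[T\lambda_N(\omega)\in \msN_{\hat{\varphi}},\qquad \hat{\Lambda}(T\lambda_N(\omega)) = Tv_{\omega}.\]
\end{Prop}

\begin{proof} Since $\hat{\Lambda}$ is closed and $\lambda_N$ is bounded,
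\[E = \{(\omega,v)\mid T\lambda_N(\omega)\in \msN_{\hat{\varphi}}\textrm{ and }\hat{\Lambda}(T\lambda_N(\omega)) = Tv\}\]
is a norm closed subspace of $N_*\oplus L^2(N)$. Take a bounded functional vanishing on $E$, and write it as
\[(\omega,v)\mapsto \omega(y^*) - \langle u,v\rangle,\qquad \textrm{with } y\in N,\ u\in L^2(N).\]
It is enough to show that $y\in \msN_{\varphi_N}$ and $u = \Lambda_N(y)$. Indeed, the functional then vanishes at $(\omega,v_{\omega})$ for each $\omega\in \msI_{\varphi_N}$, so that these pairs lie in $E$ by the Hahn--Banach theorem.

Let $\omega\in N_*$ be arbitrary, and let $\mu\in \msI_{\varphi}$. By \eqref{EqSlices}, the operator $T\lambda_N(\overline{\omega}*\mu)$ is the product of $T\lambda_N(\overline{\omega})\in \hat{M}$ and $\lambda(\mu)$. As $\hat{\Lambda}$ is a left $\hat{M}$-module map, \eqref{EqDualWeight} gives $(\overline{\omega}*\mu,\lambda_N(\overline{\omega})v_{\mu})\in E$. Therefore
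\[\mu\big(((\omega\otimes \id)\alpha(y))^*\big) = (\overline{\omega}*\mu)(y^*) = \langle u,\lambda_N(\overline{\omega})v_{\mu}\rangle = \langle (\omega\otimes \id)(\Ww^*)u,v_{\mu}\rangle.\]
By Lemma \ref{LemBipolar}, applied to $\varphi$,
\[(\omega\otimes \id)\alpha(y)\in \msN_{\varphi},\qquad \Lambda((\omega\otimes \id)\alpha(y)) = (\omega\otimes \id)(\Ww^*)u.\]
Now Lemma \ref{LemParseval}, with $F\xi = \Ww^*(\xi\otimes u)$, gives $y\in \msN_{\varphi_N}$ and $\Ww^*(\xi\otimes \Lambda_N(y)) = \Ww^*(\xi\otimes u)$ for all $\xi$. Since $\Ww^*$ is isometric, $u = \Lambda_N(y)$.
\end{proof}

\section{Duality for $I$-factorial Galois objects}

Following \cite{DeC16}, a Galois object $(N,\alpha)$ is called \emph{$I$-factorial} when $N$ is a type $I$-factor. We can now prove \cite[Theorem 5.2]{DeC16}, which is also \cite[Theorem 3.2]{DeC18}.

\begin{Theorem}[De Commer]\label{TheoMain} Let $(N,\alpha)$ be a $I$-factorial Galois object for $(M,\Delta)$. Then $\Ad_{\alpha}$ makes $N$ a $I$-factorial Galois object for $(\hat{M},\hat{\Delta})$, and
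\[\Ad_{\Ad_{\alpha}} = \alpha.\]
\end{Theorem}

We first compute the Galois map of $\Ad_{\alpha}$. Choose $\Hsp$ so that $N = B(\Hsp)$. By \cite{PT73} we have $\varphi_N = \Tr(h^{1/2}\,\cdot\,h^{1/2})$ for an injective, positive, self-adjoint operator $h$ on $\Hsp$. We take $L^2(N) = \Hsp\otimes \overline{\Hsp}$, identified with the Hilbert--Schmidt operators through $\xi\otimes \overline{\eta}\mapsto \xi\eta^*$. Then $N$ acts on the first factor, and $\Lambda_N(y)$ is the closure of $yh^{1/2}$. For $\xi\in \Hsp$, $\eta\in \msD(h^{-1/2})$ and $y\in \msN_{\varphi_N}$ we get
\[\langle \Lambda_N(y),\xi\otimes \overline{h^{-1/2}\eta}\rangle = \langle yh^{1/2}h^{-1/2}\eta,\xi\rangle = \omega_{\eta,\xi}(y^*).\]
In other words,
\begin{equation}\label{EqVector} \omega_{\eta,\xi}\in \msI_{\varphi_N},\qquad v_{\omega_{\eta,\xi}} = \xi\otimes \overline{h^{-1/2}\eta}.\end{equation}
The coaction $\Ad_{\alpha}$ is ergodic by Lemma \ref{LemAd}, so $(\id\otimes \hat{\varphi})\Ad_{\alpha}$ is a normal faithful weight $\varphi_{\Ad}$ on $N$.

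\begin{Prop}\label{PropFlip} The weight $\varphi_{\Ad}$ is semi-finite, and $\zeta\eta^*\in \msN_{\varphi_{\Ad}}$ for all $\zeta\in \Hsp$ and $\eta\in \msD(h^{-1/2})$. If $\Lambda_{\Ad}$ is a GNS-map for $\varphi_{\Ad}$ and $\Ww_{\Ad}$ is the corresponding Galois map, then for all $\xi\in \Hsp$
\begin{equation}\label{EqFlip} \Ww_{\Ad}^*\big(\xi\otimes \Lambda_{\Ad}(\zeta\eta^*)\big) = \Ww^*\big(\zeta\otimes \xi\otimes \overline{h^{-1/2}\eta}\big).\end{equation}
\end{Prop}

\begin{proof} Fix $\zeta$ and $\eta$, and let $F\xi$ be the right hand side of \eqref{EqFlip}. For $\kappa,\xi\in \Hsp$,
\[(\omega_{\kappa,\xi}\otimes \id)\Ad_{\alpha}(\zeta\eta^*) = (\kappa^*\otimes 1)\Ww^*(\zeta\otimes 1)\,(\eta^*\otimes 1)\Ww(\xi\otimes 1) = \lambda_N(\omega_{\zeta,\kappa})^*\lambda_N(\omega_{\eta,\xi}).\]
By Proposition \ref{PropPlanch} and \eqref{EqVector}, this element lies in $\msN_{\hat{\varphi}}$, and its image under $\hat{\Lambda}$ is
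\[\lambda_N(\omega_{\zeta,\kappa})^*\big(\xi\otimes \overline{h^{-1/2}\eta}\big) = (\kappa^*\otimes 1)F\xi.\]
Lemma \ref{LemParseval}, applied to the coaction $\Ad_{\alpha}$ of $(\hat{M},\hat{\Delta})$, gives $\zeta\eta^*\in \msN_{\varphi_{\Ad}}$. As $\msD(h^{-1/2})$ is dense in $\Hsp$, these operators span a $\sigma$-weakly dense subspace of $N$, so $\varphi_{\Ad}$ is semi-finite. The second assertion of the same lemma is now \eqref{EqFlip}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoMain}] We have seen that $\Ad_{\alpha}$ is ergodic and integrable. Since $\Ww$ is unitary and $h^{-1/2}$ has dense range, the vectors
\[w = \Ww^*\big(\zeta\otimes \xi\otimes \overline{h^{-1/2}\eta}\big),\qquad \zeta,\xi\in \Hsp,\ \eta\in \msD(h^{-1/2}),\]
are total in $\Hsp\otimes L^2(M)$. By \eqref{EqFlip} they lie in the range of the isometry $\Ww_{\Ad}^*$, which is therefore unitary. So $(N,\Ad_{\alpha})$ is a Galois object, and it is $I$-factorial because the algebra has not changed.

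For $x\in N$ and $w$ as above, two applications of \eqref{EqFlip} followed by \eqref{EqImpl} give
\begin{align*}\Ad_{\Ad_{\alpha}}(x)w &= \Ww_{\Ad}^*(x\otimes 1)\Ww_{\Ad}\,w = \Ww_{\Ad}^*\big(x\xi\otimes \Lambda_{\Ad}(\zeta\eta^*)\big)\\ &= \Ww^*\big(\zeta\otimes x\xi\otimes \overline{h^{-1/2}\eta}\big) = \alpha(x)w.\end{align*}
Hence $\Ad_{\Ad_{\alpha}} = \alpha$.
\end{proof}

\begin{Rem} By \eqref{EqFlip}, the unitary $\Ww_{\Ad}\Ww^*\Sigma_{12}$ equals $1\otimes U$, where $U$ is an $N$-linear unitary sending $\zeta\otimes \overline{h^{-1/2}\eta}$ to $\Lambda_{\Ad}(\zeta\eta^*)$. With $U^*\Lambda_{\Ad}$ as the GNS-map of $\varphi_{\Ad}$, we obtain the formula $\Ww_{\Ad} = \Sigma_{12}\Ww$ of the introduction. This may be compared with the expression for $\Ww_{\Ad}$ in \cite[Theorem 5.5]{DeC16}. It is shown in \cite[Theorem 5.8]{DeC16} that $\varphi_{\Ad}$ has density $h^{-1}$, so that $U^*\Lambda_{\Ad}$ is the usual GNS-map, but our proof does not need this.
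\end{Rem}

\section{Example: groups of central type}

Let $G$ be a group of order $d^2$ with an irreducible projective unitary representation $\pi$ on a Hilbert space $\Hsp$ of dimension $d$. Take $M = C(G)$ with the counting measure. Write $\delta_g$ for the minimal projections of $M$, put $e_g = \Lambda(\delta_g)$, and let $\lambda_g\in \hat{M}$ be left translation by $g$, so that $\hat{\Lambda}(\lambda_g) = e_g$. For the coaction $\alpha(x) = \sum_g\pi_gx\pi_g^*\otimes \delta_g$ on $B(\Hsp)$ we have $h = d\cdot 1$ and
\[\Ww^*(\zeta\otimes \xi\otimes \overline{\eta}) = d^{-1/2}\sum_g\langle \pi_g\eta,\zeta\rangle\,\pi_g\xi\otimes e_g.\]
This isometry is unitary by a dimension count, and the formula shows that $\Ad_{\alpha}(\pi_g) = \pi_g\otimes \lambda_g$. Schur orthogonality gives $\zeta\eta^* = d^{-1}\sum_g\langle \pi_g\eta,\zeta\rangle\pi_g$. Hence
\[\Ww_{\Ad}^*\big(\xi\otimes \Lambda_{\Ad}(\zeta\eta^*)\big) = d^{-1}\sum_g\langle \pi_g\eta,\zeta\rangle\,\pi_g\xi\otimes e_g = \Ww^*\big(\zeta\otimes \xi\otimes \overline{d^{-1/2}\eta}\big),\]
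in agreement with \eqref{EqFlip}.

\end{document}
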